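\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cl}[1]{\langle #1\rangle}

\title{A Short Proof of the Two Phase Transitions\\ in Two-way Bootstrap Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Color the nodes of the $d$-dimensional torus black independently with probability $p$. Then recolor all nodes repeatedly, making black exactly those with at least $r$ black neighbors. Zehmakan showed that as $p$ grows the outcome changes from extinction of black, to coexistence, to a fully black torus, and he located both thresholds. We give a short and self-contained proof of this theorem for all $2\le r\le d$.
\end{abstract}

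\section{Introduction}

Let the nodes of a graph be colored independently, black with probability $p$ and white with probability $1-p$. In \emph{$r$-bootstrap percolation} ($r$-BP), a white node turns black once $r$ of its neighbors are black, and it never turns back. In \emph{two-way $r$-BP}, the black nodes of a round are exactly those that had at least $r$ black neighbors in the previous round. The first rule describes something permanent, such as having heard a piece of news, and the second something that needs continuing support, such as an opinion. For which $p$ does black survive, and for which $p$ does it take over?

We study these questions on the torus $\T_L^d=(\Z/L\Z)^d$, with $2\le r\le d$ fixed and $L\to\infty$. Write $\log_{(j)}$ and $\exp_{(j)}$ for the $j$-fold iterates of $\log$ and $\exp$, and set
\[
\mathscr{P}_1:=(\log_{(r-1)}L)^{-(d-r+1)},\qquad \mathscr{P}_2:=L^{-d},\qquad s:=2^{r-1}.
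\]

In $r$-BP, black takes over at densities of order $\mathscr{P}_1$. This is due to Aizenman and Lebowitz~\cite{AL} for $r=2$, to Cerf and Cirillo~\cite{CC} for $r=d=3$, and to Cerf and Manzo~\cite{CM} in general, with a growth argument that goes back to Schonmann~\cite{S92}. The leading constant was later found by Holroyd~\cite{H03} in the plane, by Balogh, Bollob\'as, and Morris~\cite{BBM} for $r=d=3$, and by Balogh, Bollob\'as, Duminil-Copin, and Morris~\cite{BBDM} in all cases.

For two-way $r$-BP, the case $r=d=2$ was treated by Schonmann~\cite{S90} and by G\"artner and Zehmakan~\cite{GZ}, and Coker and Gunderson~\cite{CG} analyzed a related planar rule. Zehmakan~\cite{Z} then obtained the general result. Below, $f\ll g$ means $f=o(g)$, and a.a.s.\ means with probability tending to one.

\begin{theorem}[Zehmakan~\cite{Z}]\label{thm:main}
Let $2\le r\le d$. In two-way $r$-BP on $\T_L^d$, a.a.s.
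\begin{itemize}
\item Phase 1: if $p\ll\mathscr{P}_2^{1/s}$, all nodes are white from some round on;
\item Phase 2: if $\mathscr{P}_2^{1/s}\ll p\ll\mathscr{P}_1^{1/s}$, both colors are present in every round;
\item Phase 3: if $p\gg\mathscr{P}_1^{1/s}$, all nodes are black from some round on.
\end{itemize}
\end{theorem}

Our contribution is a simpler proof. Section~\ref{sec:def} fixes the notation, Section~\ref{sec:tech} compares the argument with earlier ones, and Section~\ref{sec:main} contains the proof. The only result it quotes is the classical upper bound on the threshold of $r$-BP, of which the appendix gives a short proof.

\subsection{Definitions and Preliminaries}\label{sec:def}

We regard a coloring of $\T_L^d$ as an $L$-periodic coloring of $\Z^d$, and we denote by $B_t\subseteq\Z^d$ the black set in round $t$ of two-way $r$-BP. We assume $L\ge4r$. Neighbors, paths, and components refer to the nearest-neighbor graph, whereas \emph{distances are measured in the maximum norm}. A \emph{cube} of side $n$ is a translate of $[n]^d=\{1,\dots,n\}^d$. In a cube of side at most $L$, the initial colors are independent. A \emph{$q$-random} set contains each node independently with probability $q$.

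A set is \emph{$r$-closed} if every node outside it has fewer than $r$ neighbors in it. The final black set of $r$-BP started from $A$ is the smallest $r$-closed set containing $A$, which we denote by $\cl{A}_r$. Cubes are $r$-closed for $r\ge2$. A subset $A$ of a cube $Q$ \emph{fills} $Q$ if $\cl{A}_r=Q$.

As in~\cite{Z}, black will be sustained by \emph{hyper-squares}, which for us are the translates of $\{0,1\}^r\times\{0\}^{d-r}$. The \emph{parity} of a node $x$ is $x_1+\dots+x_d$ modulo $2$. For a hyper-square $H$ and $\sigma\in\Z/2\Z$, let $H^\sigma$ consist of the $s$ nodes of $H$ with parity $\sigma$.

\begin{lemma}\label{lem:square}
If $H^\sigma\subseteq B_0$, then $H^{\sigma+t}\subseteq B_t$ for all $t\ge0$.
\end{lemma}
\begin{proof}
Every node of $H$ has $r$ neighbors in $H$, all of the opposite parity.
\end{proof}

Finally, put $M:=2\lfloor L/2\rfloor$. A cube of side $M$ can be partitioned into $M^d/2^r$ hyper-squares, which we call its \emph{tiles}.

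\subsection{Proof Techniques and Some Insights}\label{sec:tech}

\textbf{Halving.} A node that is black in round $r-1$ needs $2^{r-1}$ initially black nodes nearby. To see this, we separate two of its black neighbors by a hyperplane and recurse on both sides (Lemma~\ref{lem:halve}). Phase~1 is then a union bound. In~\cite{Z}, this fact is obtained for an unspecified constant number of rounds, from a structural lemma on self-sustaining sets and the periodicity theorem of Goles and Olivos~\cite{GO}, and Phase~1 is proved by a further clustering procedure. None of these three steps is needed here.

\medskip\noindent\textbf{Dependence.} To show that white survives, we follow the plan of~\cite{Z}: wait a few rounds, and then pass to $r$-BP. By then the colors are locally dependent, and~\cite{Z} handles this by indicating changes to the proof in~\cite{CM}. We prove the required estimate from scratch (Theorem~\ref{thm:dep}). We keep two classical ideas, the intermediate scale of~\cite{AL} and the slicing of~\cite{CC,CM}. The usual implementation treats slices with a large component separately and applies the van den Berg--Kesten inequality to the rest; see~\cite{H06,BBM}. Our induction hypothesis is a polynomial bound valid at all scales, so components of all sizes enter a single sum. Independence comes from taking every second member of a shortest chain. Koval and Peres~\cite{KP} use this last device, for paths of single nodes, in their work on high dimensions.

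\medskip\noindent\textbf{No rescaling.} For Phase~3, the proof in~\cite{Z} contracts each tile to a point. It then needs an induction showing how tiles occupy one another, and an extension of~\cite{CM} to the modified bootstrap rule. We stay on the original lattice. There, the nodes that are eventually black in every second round form an $r$-closed set, and a random union of tiles dominates a $q$-random set of comparable density. The known theorem on ordinary $r$-BP therefore applies as it stands.

\section{Two Phase Transitions}\label{sec:main}

\subsection{Phase 1}

A \emph{half-space} is a set of the form $\{x:x_i\le c\}$ or $\{x:x_i\ge c\}$. A node in a half-space has at most one neighbor outside it.

\begin{lemma}\label{lem:halve}
If $x\in B_{r-1}$, then at least $s$ nodes of $B_0$ lie within distance $r-1$ of $x$.
\end{lemma}
\begin{proof}
We show the following for $t=0,\dots,r-1$. If $W$ is an intersection of at most $r-1-t$ half-spaces and $x\in B_t\cap W$, then at least $2^t$ nodes of $B_0\cap W$ lie within distance $t$ of $x$. The lemma is the case $t=r-1$, $W=\Z^d$.

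The case $t=0$ is trivial. For $t\ge1$, at most $r-2$ neighbors of $x$ lie outside $W$, so $x$ has two distinct neighbors $y,z\in B_{t-1}\cap W$. Choose a half-space $G$ containing $y$ but not $z$. Apply the induction hypothesis to $y$ in $W\cap G$ and to $z$ in $W\setminus G$. These two sets are disjoint, and each supplies $2^{t-1}$ nodes.
\end{proof}

Hence, with $C_0:=\binom{(2r-1)^d}{s}$, every node $x$ satisfies
\begin{equation}\label{eq:density}
\Pr[x\in B_{r-1}]\le C_0\,p^s .
\end{equation}
If $p^s\ll L^{-d}$, a union bound over the torus shows that a.a.s.\ $B_{r-1}$ is empty, and then so are all later black sets. This proves Phase~1.

\subsection{Phase 2}

Black survives for the same reason as in~\cite{Z}. If $p^s\gg L^{-d}$, the probability that no tile $H$ of $[M]^d$ has $H^0\subseteq B_0$ is $(1-p^s)^{M^d/2^r}=o(1)$. By Lemma~\ref{lem:square}, one such tile provides black nodes in every round.

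For white, we will show that a.a.s.\ $\cl{B_{r-1}}_r\ne\Z^d$. We begin with two standard deterministic facts about $r$-BP, which go back to~\cite{AL,CC}. A cube $Q$ is \emph{$r$-crossed} by $A$ if $\cl{A\cap Q}_r$ contains a path joining two opposite faces of $Q$. For a cube of side one, this means that its node is in $A$. The \emph{width} of a finite set is the side of a smallest cube containing it.

\begin{lemma}\label{lem:AL}
Let $r\ge2$ and $A\subseteq\Z^d$.
\begin{enumerate}
\item[(a)] Every finite component of $\cl{A}_r$ of width $k$ lies in an $r$-crossed cube of side $k$.
\item[(b)] Let $m\ge1$ be real. If $\cl{A}_r$ contains a path of width at least $m$, then some $r$-crossed cube has side in $[m/3,m]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start from the empty set and add nodes one at a time, where each new node belongs to $A$ or has at least $r$ neighbors among the earlier ones. Any finite subset of $\cl{A}_r$ can be covered in finitely many such steps. At every stage, each component $S$ of the current set satisfies $S\subseteq\cl{A\cap S}_r$, because the earlier neighbors of a node lie in its component. So a smallest cube containing $S$ is $r$-crossed. This gives (a).

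For (b), cover the path, and consider the first step that creates a component of width at least $m/3$. Let $w<m/3$ be the largest width of a component before this step, with $w=0$ if there is none. The new component lies within distance $w$ of the new node, so its width is at most $2w+1\le\max\{1,3w\}\le m$.
\end{proof}

A \emph{slab} is a set $\Sigma_h:=\Z^{d-1}\times\{h,h+1\}$. Let $\pi:\Z^d\to\Z^{d-1}$ delete the last coordinate.

\begin{lemma}\label{lem:slab}
For $r\ge2$, $A\subseteq\Z^d$, and a slab $\Sigma$, we have $\pi(\cl{A}_r\cap\Sigma)\subseteq\cl{\pi(A\cap\Sigma)}_{r-1}$.
\end{lemma}
\begin{proof}
Let $W$ consist of the nodes of $\Sigma$ whose projection is not in $\cl{\pi(A\cap\Sigma)}_{r-1}$. A node of $W$ has at most $r-2$ neighbors in $\Sigma\setminus W$ and one neighbor outside $\Sigma$. So the complement of $W$ is $r$-closed, and it contains $A$.
\end{proof}

A random set $A\subseteq\Z^d$ is \emph{$K$-dependent} if its intersections with sets at pairwise distance greater than $K$ are mutually independent. It has \emph{density at most $q$} if $\Pr[x\in A]\le q$ for all $x$.

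\begin{theorem}\label{thm:dep}
For all integers $2\le r\le d$ and $K,a\ge1$ there is $\varepsilon>0$ with the following property. Let $\ell\ge1$ be real, and let $A\subseteq\Z^d$ be $K$-dependent with density at most $\varepsilon\ell^{-(d-r+1)}$. Then every cube of side $n\le\exp_{(r-1)}\ell$ is $r$-crossed by $A$ with probability at most $(2n)^{-a}$.
\end{theorem}
\begin{proof}
We use induction on $r$, simultaneously for all $d$, $K$, and $a$. Put $m:=\exp_{(r-2)}\ell$ and $\delta:=e^{-6(a+d+1)}$. We will show that, if $\varepsilon$ is small enough,
\begin{equation}\label{eq:small}
\text{every cube of side $n\le m$ is $r$-crossed with probability at most $\delta^n$.}
\end{equation}

This suffices. For $n\le m$ we have $\delta^n\le(2n)^{-a}$. If a cube $Q$ of side $n\in(m,e^m]$ is $r$-crossed, then Lemma~\ref{lem:AL}(b), applied to $A\cap Q$, gives an $r$-crossed cube that meets $Q$ and has side in $[m/3,m]$. There are at most $(2n)^{d+1}$ candidates for it. Since $2n\le e^{2m}$, the probability is at most $(2n)^{d+1}\delta^{m/3}\le(2n)^{-a}$.

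To prove~\eqref{eq:small}, we may take the cube to be $[n]^d$ and replace $A$ by $A\cap[n]^d$. Let $E$ be the event that $\cl{A}_r$ contains a path from the bottom face $x_d=1$ to the top face $x_d=n$. The hypotheses are symmetric in the coordinates, so it is enough to show that $\Pr[E]\le\delta^n/d$.

\medskip\noindent\emph{The case $r=2$.} By Lemma~\ref{lem:slab}, a slab that misses $A$ also misses $\cl{A}_2$. So on $E$, the set $A$ meets each of $\Sigma_1,\dots,\Sigma_n$. As $n\le m=\ell$, it meets a given slab with probability at most $2n^{d-1}\varepsilon\ell^{-(d-1)}\le2\varepsilon$. For the slabs $\Sigma_h$ with $h\equiv1\pmod{K+2}$ these events are independent. Hence $\Pr[E]\le(2\varepsilon)^{n/(K+2)}\le\delta^n/d$ for small $\varepsilon$.

\medskip\noindent\emph{The case $r\ge3$.} A \emph{plate} of size $k$ is a set $P=R\times\{h,h+1\}$, where $R\subseteq\Z^{d-1}$ is a cube of side $k\le n$. Call $P$ \emph{active} if $R$ is $(r-1)$-crossed by $\pi(A\cap P)$. This projection is $K$-dependent with density at most $2\varepsilon\ell^{-(d-r+1)}$. Moreover $k\le\exp_{(r-2)}\ell$, and the exponent $d-r+1$ is the same for $(d-1,r-1)$ as for $(d,r)$. So for any integer $b\ge1$, the induction hypothesis gives
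\begin{equation}\label{eq:plate}
\Pr[P\text{ is active}]\le(2k)^{-2b},
\end{equation}
provided $\varepsilon$ is small enough. We will choose $b$ depending only on $d$, $K$, and $a$.

Every node of $\cl{A}_r$ lies in an active plate. Indeed, let $\Sigma$ be a slab containing the node. By Lemma~\ref{lem:slab}, its projection lies in a component of $\cl{\pi(A\cap\Sigma)}_{r-1}\subseteq[n]^{d-1}$, and Lemma~\ref{lem:AL}(a) provides the cube $R$.

A \emph{chain} is a sequence of plates $P_1,\dots,P_N$ in which $P_1$ meets the bottom face, $P_N$ meets the top face, and consecutive plates are within distance $K$. The first plate reaches height at most $2$ and each further plate gains at most $K+1$, so $N\ge n/(K+1)$. On $E$ there is a chain of active plates. A shortest one is \emph{taut}, meaning that non-consecutive plates are at distance greater than $K$.

Fix a taut chain, with sizes $k_1,\dots,k_N$. Its odd-numbered plates are active independently of one another, and so are its even-numbered plates. By~\eqref{eq:plate}, all its plates are active with probability at most
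\[
\min\Big\{\prod_{j\text{ odd}}(2k_j)^{-2b},\ \prod_{j\text{ even}}(2k_j)^{-2b}\Big\}\le\prod_{j=1}^N(2k_j)^{-b}.
\]

It remains to count chains. At most $(k+k'+2K+1)^d\le C(kk')^d$ plates of size $k'$ are within distance $K$ of a given plate of size $k$, where $C:=(2K+3)^d$. The bottom face lies in a plate of size $n$. So at most $n^d\prod_j Ck_j^{2d}$ chains have sizes $k_1,\dots,k_N$. Summing over $N$ and the sizes gives
\[
\Pr[E]\le n^d\sum_{N\ge n/(K+1)}\chi^N,\qquad\text{where }\ \chi:=C\sum_{k\ge1}k^{2d}(2k)^{-b}.
\]
Since $\chi\to0$ as $b\to\infty$, we can choose $b$ so that this bound is at most $\delta^n/d$ for every $n\ge1$.
\end{proof}

Now let $p^s\ll\mathscr{P}_1$, and let $Q$ be a cube with side in $[L/6,L/2]$. The color of a node in round $r-1$ is determined by the initial colors within distance $r-1$ of it, and the initial colors within distance $r-1$ of $Q$ are independent. So $B_{r-1}\cap Q$ is $(2r-2)$-dependent, and by~\eqref{eq:density} its density is $o(\mathscr{P}_1)$. For large $L$, Theorem~\ref{thm:dep} with $\ell=\log_{(r-1)}L$ and $a=d+2$ shows that $Q$ is $r$-crossed by $B_{r-1}$ with probability at most $(L/3)^{-d-2}$.

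Up to periodicity there are at most $L^{d+1}$ such cubes, so a.a.s.\ none of them is $r$-crossed. Then $\cl{B_{r-1}}_r\ne\Z^d$, by Lemma~\ref{lem:AL}(b) with $m=L/2$. Since $B_t\subseteq\cl{B_{r-1}}_r$ for all $t\ge r-1$, white is present in all these rounds. It is present in the earlier rounds as well, because a fully black torus stays black. This proves Phase~2.

\subsection{Phase 3}

We use the easier half of the threshold theorem for ordinary $r$-BP; see also Appendix~\ref{app}.

\begin{theorem}[\cite{AL,CC,CM}]\label{thm:fill}
For $2\le r\le d$ there is a constant $\Gamma$ such that, if $q\ge\Gamma(\log_{(r-1)}n)^{-(d-r+1)}$, then a $q$-random subset of $[n]^d$ fills $[n]^d$ under $r$-BP with probability tending to one as $n\to\infty$.
\end{theorem}

Let $p^s\gg\mathscr{P}_1$. For $\sigma\in\Z/2\Z$, define
\[
F_\sigma:=\{x\in\Z^d:\ x\in B_t\text{ for all large $t$ with }\sigma+t\equiv x_1+\dots+x_d \pmod 2\}.
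\]
Neighbors have opposite parities, so a node with $r$ neighbors in $F_\sigma$ is itself in $F_\sigma$. That is, $F_\sigma$ is $r$-closed. Fix a cube $Q$ of side $M$, and let $U$ be the union of those tiles $H$ of $Q$ for which $H^\sigma\subseteq B_0$. Lemma~\ref{lem:square} gives $U\subseteq F_\sigma$, and hence $\cl{U}_r\subseteq F_\sigma$.

Each tile is included in $U$ independently with probability $p^s$. Define $q\in[0,1]$ by $1-(1-q)^{2^r}=p^s$, and let $X$ be a $q$-random subset of $Q$. The union of the tiles that meet $X$ has the same distribution as $U$, and it contains $X$. Since $q\ge2^{-r}p^s\gg\mathscr{P}_1$, Theorem~\ref{thm:fill} shows that $X$ fills $Q$ a.a.s. Therefore so does $U$, and a.a.s.\ $Q\subseteq F_\sigma$.

Apply this to both values of $\sigma$ and to the cubes $z+[M]^d$ with $z\in\{0,1\}^d$, which cover $[L]^d$ whether $L$ is even or odd. A.a.s.\ every node of $[L]^d$ lies in $F_0\cap F_1$, and so is black in all large rounds. This proves Phase~3 and completes the proof of Theorem~\ref{thm:main}.

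\section{Future Work}

Zehmakan~\cite{Z} asked whether the second transition is sharp. Our proof does not decide this, since~\eqref{eq:density}, the projection of slabs, and the comparison of $U$ with $X$ each lose a constant factor.

He also proposed studying rules in which a black node needs fewer than $r$ black neighbors to stay black. Our proof that white survives applies to any local rule dominated by $r$-BP, as soon as the density of black is $o(\mathscr{P}_1)$ after a bounded number of rounds. It would be interesting to find the best analogue of Lemma~\ref{lem:halve} for these rules.

\appendix
\section{Appendix: Proof of Theorem~\ref{thm:fill}}\label{app}

Theorem~\ref{thm:fill} is known, and we include the standard growth argument~\cite{AL,S92,H06} only for completeness. We prove the following by induction on $r$. \emph{For every $a\ge1$ there is $\Gamma$ such that, if $\ell\ge1$, $q\ell^{d-r+1}\ge\Gamma$, and $n\ge\exp_{(r-1)}\ell$, then a $q$-random subset of $[n]^d$ fills it with probability at least $1-n^{-a}$.}

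By increasing $\ell$ and then decreasing $q$, we may assume that $n=\exp_{(r-1)}\ell$ and $q\ell^{d-r+1}=\Gamma$. All estimates below hold for large $\Gamma$, which forces $\ell$ and $n$ to be large.

A \emph{sheet} is an axis-parallel $(d-1)$-dimensional cube in $\Z^d$. It is \emph{good} if $(r-1)$-BP on the sheet, started from its own initially black nodes, makes it fully black. Let $\phi(j)$ be the probability that a sheet of side $j$ is not good. Under $r$-BP, a good sheet becomes black once its translate by a unit normal vector is black.

The cube $[j+1]^d$ arises from $[j]^d$ by adding $d$ layers in turn, the $i$-th of which is a union of $2^{i-1}$ sheets of side $j$. Increasing events are positively correlated under a product measure~\cite{Ha}. Growing from a corner, we see that any cube is filled by its own initially black nodes with probability at least
\[
\rho:=q\prod_{j\ge1}(1-\phi(j))^{2^d}.
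\]
Put $k:=\lfloor\sqrt n\rfloor$. We claim that
\begin{equation}\label{eq:growth}
\log(1/\rho)\le\tfrac12\log n\qquad\text{and}\qquad\phi(k)\le n^{-a-d-1}.
\end{equation}

If $r=2$, then $\ell=\log n$ and $\phi(j)\le\exp(-qj^{d-1})$, which gives the second bound. Comparison with the convergent integral $\int_0^\infty-\log(1-e^{-x^{d-1}})\,dx$ gives $\log(1/\rho)=O(q^{-1/(d-1)})=O(\ell\,\Gamma^{-1/(d-1)})$, and so the first.

If $r\ge3$, apply the induction hypothesis in dimension $d-1$ with $\ell/(2d)$ in place of $\ell$. It gives $\phi(j)\le j^{-3(a+d+1)}$ for all $j\ge m:=\exp_{(r-2)}(\ell/(2d))$. Since $m^{2d}\le\log n$ and $k\ge n^{1/3}$, the second bound follows. For $j<m$ we use $1-\phi(j)\ge q^{j^{d-1}}$. Thus $\log(1/\rho)=O(1+m^d\log(1/q))=O(\sqrt{\log n}\,\log\ell)$, which gives the first bound.

The cube $[n]^d$ contains at least $n/2$ disjoint cubes of side $k$, and at most $dn^d$ sheets of side $k$. By~\eqref{eq:growth}, except with probability $e^{-\sqrt n/2}+dn^{-a-1}\le n^{-a}$, one of these cubes is filled and all of these sheets are good. In that case, whenever a cube of side $k$ is black, its unit translates inside $[n]^d$ become black too. Hence all of $[n]^d$ becomes black. \qed

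\end{document}
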